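# Optimal speed-up of entangled states and two-qubit gates with non-Hermitian qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qubits with coupling $J$ normally need a time of order $1/J$ to become entangled. Local loss at a rate $\gamma\gg J$, combined with postselection, is known to shorten this time for particular initial states, for example near a fourth-order exceptional point. We show that the same two driven non-Hermitian qubits can perform any two-qubit unitary gate, on an unknown input, in a time logarithmic in $\gamma/J$. At fixed small error, the minimal gate time is $(2\rho/\gamma)\ln(\gamma/J)$ to leading order, where $\rho\in\{2,3,4\}$ is a local invariant of the gate. The lower bound holds for arbitrary drives, and it is attained with drive amplitudes just above the exceptional-point value. We also find the exact optimal trade-off between time and success probability for preparing a Bell state. The shortest preparation takes about $[1+\ln(\gamma/J)]/\gamma$, whereas constant driving in the $\mathcal{PT}$-symmetric phase needs a time growing at least as $(\gamma/J)^{1/5}/\gamma$.

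---

*Introduction.*—A qubit that decays out of its computational subspace evolves under a non-Hermitian Hamiltonian when runs containing a decay are discarded. Such qubits realize passive parity-time ($\mathcal{PT}$) symmetry and exceptional points (EPs) [1]. Li, Chen, Abbasi, Murch, and Whaley found that two of them, weakly coupled and driven near a fourth-order EP, become maximally entangled in a time much shorter than $1/J$ [2]. The effect has been extended to three and four qubits [3], and an EP-assisted speed-up has been reported with trapped ions [4]. Zheng *et al.* obtained a shorter time away from the EP, with one lossy and one lossless qubit [5]. For $\gamma\gg J$ their result reduces to $(2/\gamma)\ln(\gamma/2J)$. A variant with noisy loss rates was studied in Ref. [6].

These schemes prepare one entangled state from one known input. A gate is more demanding, because the conditional evolution must be proportional to a unitary on the whole Hilbert space. For Hermitian qubits the minimal gate times are known and scale as $1/J$ [7]. Mičuda *et al.* turned a weak interaction into a heralded controlled-Z gate by using filtering and an auxiliary level [8]. For oscillators, interactions can be amplified by local squeezing [9].

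In this Letter, we determine the fastest operation that the model of Ref. [2] allows when its drives may depend on time. We first solve the Bell-state problem exactly. We then show that every two-qubit gate can be performed in logarithmic time, with no auxiliary coherent level, and we find the optimal coefficient of the logarithm for each gate. The construction uses loss much as Ref. [9] uses squeezing. The matching lower bound comes from continuing the coupling to complex values. Proofs not given in the text are in the Supplemental Material (SM). Apart from the time quoted from Ref. [2], all numerical values are evaluations of closed formulas.

*The model.*—Each qubit has levels $|f\rangle$ and $|e\rangle$, and $|e\rangle$ decays out of the qubit manifold at rate $\gamma$. With $\hbar=1$, the Hamiltonian of Ref. [2] is

$$
H=\sum_{j=1,2}\Big[\Big(\Delta_j-\frac{i\gamma}{2}\Big)|e\rangle_j\langle e|+\Omega_jX_j\Big]+JV,\qquad V=|fe\rangle\langle ef|+|ef\rangle\langle fe|. \tag{1}
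$$

Here $X,Y,Z$ are Pauli operators, with $Z=|f\rangle\langle f|-|e\rangle\langle e|$. An uncoupled resonant qubit has its EP at $\Omega_j=\gamma/4$. Up to a global phase, the no-jump propagator is $e^{-\gamma t/2}U(t)$, where

$$
\dot U=\Big[\frac{\gamma}{4}(Z_1+Z_2)-ih(t)-iJV\Big]U,\qquad U(0)=1, \tag{2}
$$

and $h$ is a sum of traceless Hermitian single-qubit terms. In particular, $\det U=1$. A protocol of duration $T$ succeeds on the input $\psi$ with probability $P=e^{-\gamma T}\|U(T)\psi\|^2$. We write

$$
\epsilon=J/\gamma,\qquad L=\ln(\gamma/J).
$$

The rates $\gamma$ and $J$ are constant, and we consider two classes of drives.

- *Unrestricted drives* allow any piecewise continuous $h(t)$ and finitely many instantaneous single-qubit rotations.
- *Bounded drives* are piecewise constant, with $|\Omega_j|,|\Delta_j|\le\kappa\gamma$ for a fixed $\kappa>1/4$.

The working point of Ref. [2] is $\gamma=6\ \mu\mathrm{s}^{-1}$, $J=10^{-3}$ rad/μs, and $\Omega_j=1.6$ rad/μs. Its drive amplitude corresponds to $\kappa\approx0.27$.

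*Entanglement generation at the speed limit.*—Constant driving on the $\mathcal{PT}$-symmetric side of the EP can give only a power law (SM, Sec. I).

**Proposition 1.** *Let $\Delta_j=0$ and let $\Omega_j\ge\gamma/4$ be constant. If a product state evolves into a maximally entangled state in time $T$, then $\gamma T\ge2[(\gamma/J)^{1/5}-1]$.*

A single pulse does better. Start from $|fe\rangle$ and wait for a time $\theta/J$, with $0<\theta<\pi/4$. A $\pi$ pulse on qubit 1 then gives

$$
e^{-\gamma\theta/2J}\big(\cos\theta\,|ee\rangle-i\sin\theta\,|ff\rangle\big).
$$

The coupling annihilates both components, and the amplitude of $|ee\rangle$ decays as $e^{-\gamma t}$. Waiting until the two moduli agree is an instance of Procrustean filtering [10]. It yields a Bell state with

$$
T(\theta)=\frac{\theta}{J}+\frac1\gamma\ln\cot\theta,\qquad P(\theta)=2e^{-\gamma\theta/J}\sin^2\theta. \tag{3}
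$$

No other choice of drives improves on this family (SM, Sec. II).

**Theorem 1.** *Let $\gamma>2J$, and let $\mu,\nu\ge0$ be weights, not both zero. Among all unrestricted protocols that take a product state to a maximally entangled state, $\mu T-\nu\ln P$ is minimized by Eq. (3), where $\theta$ is the unique solution in $(0,\pi/4)$ of*

$$
\frac{2\mu}{\gamma\sin2\theta}+2\nu\cot\theta=\frac{\mu+\nu\gamma}{J}. \tag{4}
$$

*The shortest time occurs at $\sin2\theta=2J/\gamma$, and the largest success probability at $\tan\theta=2J/\gamma$. For $J\ll\gamma$,*

$$
T_{\min}\simeq\frac{1+L}{\gamma},\qquad P_{\max}\simeq\frac{8}{e^2}\frac{J^2}{\gamma^2}. \tag{5}
$$

The table compares Bell-state preparation times at the working point of Ref. [2].

| Scheme | Time for $J\ll\gamma$ | Time at the working point |
|---|---|---|
| Hermitian qubits | $\pi/4J$ | 785 μs |
| Fourth-order EP [2] | at least $(2/\gamma)[(\gamma/J)^{1/5}-1]$ | 5.325 μs |
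| One lossy qubit [5] | $2(L-\ln2)/\gamma$ | 2.67 μs |
| Theorem 1 | $(L+1)/\gamma$ | 1.62 μs |

The fastest protocol succeeds with probability $2.0\times10^{-8}$. By comparison, the decay factor $e^{-\gamma T}$ of the EP protocol is about $10^{-14}$.

The scheme of Ref. [5] has a lossless qubit and therefore lies outside Theorem 1. Its success probability, $8J^2/\gamma^2$, exceeds $P_{\max}$ by a factor $e^2$. If the loss can be switched off before the pulse, the exponential in Eq. (3) disappears. The choice $\theta=2J/\gamma$ then matches that probability in asymptotically half the time.

*An exact entangling gate.*—Split the Hilbert space into the blocks $(|ff\rangle,|ee\rangle)$ and $(|fe\rangle,|ef\rangle)$, and define

$$
s(u)=\begin{pmatrix}e^{u/2}&0\\0&e^{-u/2}\end{pmatrix},\qquad r(\vartheta)=\begin{pmatrix}\cos\vartheta&-i\sin\vartheta\\-i\sin\vartheta&\cos\vartheta\end{pmatrix}.
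$$

Undriven evolution is $F(t)=s(\gamma t)\oplus r(Jt)$. With $\Pi=X_1X_2$, two echo sequences separate the loss from the coupling:

$$
[F(t/2)Z_1]^2=s(\gamma t)\oplus1,\qquad [F(t/2)\Pi]^2=1\oplus r(Jt). \tag{6}
$$

Conjugation by $X_2$ exchanges the blocks. Conjugation by $\Pi$ inverts $s$ and preserves $r$. Hence $1\oplus s(u)$ takes time $|u|/\gamma$ for either sign of $u$, and $1\oplus r(\vartheta)$ takes time $\vartheta/J$.

Two small rotations and three filters now make a large rotation. For $0<2\vartheta\le\theta<\pi/2$,

$$
r(\theta)=s(-u')\,r(\vartheta)\,s(u)\,r(\vartheta)\,s(-u'), \tag{7}
$$

where $u,u'\ge0$ are given by

$$
\cosh\frac u2=\frac{\sin\theta}{\sin2\vartheta},\qquad e^{u'}=\frac{e^{u/2}\cos^2\vartheta-e^{-u/2}\sin^2\vartheta}{\cos\theta}.
$$

To check this, multiply out $r(\vartheta)s(u)r(\vartheta)$. Its off-diagonal entries are $-i\sin2\vartheta\cosh(u/2)=-i\sin\theta$, and its first diagonal entry is $e^{u'}\cos\theta$. Unit determinant fixes the other diagonal entry as $e^{-u'}\cos\theta$. The difference of the diagonal entries is $2\sinh(u/2)\ge0$, so $u'\ge0$. The outer filters remove the factors $e^{\pm u'}$.

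Thus $U=e^{-i\theta V}$ exactly. For $\vartheta=2J/\gamma$ and fixed $\theta$, the duration is

$$
\gamma T=4+u+2u'=4\ln\frac{\gamma}{2J}+4+2\ln(\sin\theta\tan\theta)+O(\epsilon^2). \tag{8}
$$

At $\theta=\pi/4$ the gate is $\sqrt{i\mathrm{SWAP}}$ up to local phases. At the working point it takes 5.89 μs, compared with 785 μs for Hermitian qubits. Its success probability $e^{-\gamma T}$ is independent of the input, so the gate also acts correctly on qubits that are entangled with other systems.

*Minimal time for an arbitrary gate.*—A protocol implements $G\in SU(4)$ with error $\delta$ if $\|U(T)-e^{i\varphi}G\|\le\delta$ in operator norm for some phase $\varphi$. Let $T_\delta(G)$ be the infimum of the durations of such protocols.

We take all transposes in the magic basis [11],

$$
\frac{|ff\rangle+|ee\rangle}{\sqrt2},\quad i\frac{|ff\rangle-|ee\rangle}{\sqrt2},\quad i\frac{|fe\rangle+|ef\rangle}{\sqrt2},\quad\frac{|fe\rangle-|ef\rangle}{\sqrt2}.
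$$

In this basis $SU(2)\otimes SU(2)=SO(4)$ and $SL(2,\mathbb C)\otimes SL(2,\mathbb C)=SO(4,\mathbb C)$ [12,13]. The spectrum of Makhlin's matrix $m(G)=G^TG$, up to an overall sign, classifies gates up to local unitaries and a global phase [12]. Define

$$
\rho(G)=\min_\pm\operatorname{rank}\,[\pm m(G)-1]. \tag{9}
$$

A gate is local exactly when $\rho=0$. The value 1 cannot occur, because $m$ is unitary with unit determinant. The gates with $\rho=2$ are those locally equivalent to $e^{-i\theta V}$ with $0<\theta\le\pi/2$. An example with $\rho=3$ is $e^{-i\theta(X_1X_2+Y_1Y_2+2Z_1Z_2)}$ for small $\theta\neq0$. CNOT, SWAP, and generic gates have $\rho=4$.

**Theorem 2.** *For every nonlocal gate $G$ there is a $\delta_0>0$ with the following property. Fix $0<\delta\le\delta_0$ and let $J/\gamma\to0$. For unrestricted drives, and also for bounded drives,*

$$
\gamma T_\delta(G)=2\rho L+O(1)\qquad\text{if }\rho(G)=2\text{ or }3, \tag{10}
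$$

$$
8L-8\ln L-O(1)\le\gamma T_\delta(G)\le8L+O(1)\qquad\text{if }\rho(G)=4. \tag{11}
$$

*The constants depend only on $G$, $\delta$, and $\kappa$. With unrestricted drives, CNOT attains the lower bound: $\gamma T_\delta(\mathrm{CNOT})=8L-8\ln L+O(1)$.*

The upper bound is proved in Sec. IV of the SM. Applying the loss for a time $L/\gamma$ and then reversing its effect magnifies one matrix element of the coupling by $\gamma/J$. The result is a shear, locally conjugate to $1+|ff\rangle\langle ee|$, at a cost of $2L/\gamma$. We show that $\rho$ shears and one local operation approximate $G$ arbitrarily well.

The lower bound is proved in Sec. III. We keep the drives fixed and replace $J$ by a complex variable $z$. A suitable invariant of the evolution has a zero of order $\rho$ at $z=J$, but it must be of order one at $z=-J$. Its size is limited by $e^{\gamma T/2}$, so the Schwarz lemma forces $e^{\gamma T/2}\gtrsim(\gamma/J)^\rho$, with a logarithmic correction for $\rho=4$.

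*Discussion.*—Theorem 2 also fixes the cost of postselection. A gate with error $\delta$ succeeds with probability between $(1-\delta)^2e^{-\gamma T}$ and $(1+\delta)^2e^{-\gamma T}$. The best success probability is therefore of order $(J/\gamma)^4$ for $\rho=2$ and $(J/\gamma)^6$ for $\rho=3$. For $\rho=4$ it is $(J/\gamma)^8$, up to a factor between orders $1$ and $L^8$.

These probabilities are very small. The gate of Eq. (8) has $P\approx5\times10^{-16}$ at the working point, and the theorem shows that pulse shaping cannot improve the exponent. An experimental test would need a moderate ratio $\gamma/J$, where Eqs. (3) and (7) remain exact.

The lower bounds on the gate time also hold for unequal and time-dependent loss rates $0\le\gamma_j(t)\le\gamma$ (SM, Sec. III). They therefore cover the system of Ref. [5] with arbitrary added drives. They do not cover schemes with auxiliary coherent levels, such as Ref. [8]. We have not treated pulse errors or additional decoherence, which the filters can amplify along with the coupling. The $\ln L$ term for a general gate with $\rho=4$ remains open.

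*Conclusions.*—Two weakly coupled non-Hermitian qubits can perform any two-qubit gate, conditioned on no decay, in a time logarithmic in $\gamma/J$. To leading order, the optimal times for a Bell state and for the three classes of nonlocal gates are 1, 4, 6, and 8 in units of $\gamma^{-1}\ln(\gamma/J)$. This replaces the power law of constant driving near the fourth-order EP by a logarithm, and it extends the speed-up from state preparation to unitary operations.

---

# Supplemental Material

Sections I and II prove Proposition 1 and Theorem 1. Sections III and IV prove the lower and upper bounds of Theorem 2.

## I. Constant drives in the $\mathcal{PT}$-symmetric phase

Put $\eta=\sqrt{16\Omega^2-\gamma^2}$ and $\phi=\eta t/4$. The unit-determinant propagator of one resonantly driven qubit is

$$
g(t)=\begin{pmatrix}\cos\phi+\frac\gamma\eta\sin\phi&-\frac{4i\Omega}{\eta}\sin\phi\\[3pt]-\frac{4i\Omega}{\eta}\sin\phi&\cos\phi-\frac\gamma\eta\sin\phi\end{pmatrix}, \tag{S1}
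$$

with the EP obtained as the limit $\eta\to0$. Let $\sigma\ge1$ and $1/\sigma$ be its singular values. Then

$$
(\sigma-1/\sigma)^2=\operatorname{tr}g^\dagger g-2=\frac{4\gamma^2}{\eta^2}\sin^2\phi\le\frac{\gamma^2t^2}{4},
$$

so $\|g^{\pm1}\|\le1+\gamma t/2$.

Write $U_0=g_1\otimes g_2$ and $U(T)=WU_0(T)$. The operator $W$ is the time-ordered exponential of $-iJU_0(T-t)VU_0(T-t)^{-1}$. Since $\|V\|=1$, its Dyson series gives

$$
\|W-1\|\le\exp\Big[J\int_0^T(1+\gamma t/2)^4dt\Big]-1\le\exp\Big[\frac{2J}{5\gamma}(1+\gamma T/2)^5\Big]-1.
$$

The operator $U_0(T)$ preserves product states. A unit product vector has distance at least $1/\sqrt2$ from every multiple of a maximally entangled vector. Maximal entanglement therefore requires $\|W-1\|\ge1/\sqrt2$. Because $\frac52\ln(1+1/\sqrt2)>1$, it follows that $(1+\gamma T/2)^5\ge\gamma/J$. This proves Proposition 1. ∎

## II. Optimal preparation of a Bell state

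We follow the Schmidt coefficients, as Ref. [14] does for Hermitian dynamics. Write the unnormalized no-jump state as

$$
|\psi\rangle=\lambda_1|ab\rangle+\lambda_2|a^\perp b^\perp\rangle,\qquad(\lambda_1,\lambda_2)=\sqrt P\,(\cos\alpha,\sin\alpha),\qquad 0\le\alpha\le\frac\pi4.
$$

Instantaneous rotations change neither $P$ nor $\alpha$. For $0<\alpha<\pi/4$ the singular values are simple and nonzero, so

$$
\dot\lambda_1=\operatorname{Re}\langle ab|\dot\psi\rangle,\qquad\dot\lambda_2=\operatorname{Re}\langle a^\perp b^\perp|\dot\psi\rangle.
$$

Single-qubit operators have no matrix element between the two Schmidt terms. Diagonal elements of the Hermitian part of $H$ do not contribute to these real parts.

Define $q_1=|\langle e|a\rangle|^2$, $q_2=|\langle e|b\rangle|^2$, and

$$
\xi=q_1+q_2-1\in[-1,1],\qquad\chi=J\operatorname{Im}\langle a^\perp b^\perp|V|ab\rangle.
$$

Then

$$
\dot\lambda_1=-\frac\gamma2(1+\xi)\lambda_1-\chi\lambda_2,\qquad\dot\lambda_2=-\frac\gamma2(1-\xi)\lambda_2+\chi\lambda_1.
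$$

The two terms of $V$ have matrix elements of moduli $q_1(1-q_2)$ and $q_2(1-q_1)$. Their sum is at most $q_1+q_2$ and at most $2-q_1-q_2$. Hence $|\chi|\le J(1-|\xi|)$, and

$$
\dot\alpha\le J(1-|\xi|)+\frac\gamma2\xi\sin2\alpha,\qquad-\frac{d\ln P}{dt}=\gamma(1+\xi\cos2\alpha). \tag{S2}
$$

Now define

$$
c(\alpha)=\min\Big\{\frac{\mu+\nu\gamma}{J},\ \frac{2\mu}{\gamma\sin2\alpha}+2\nu\cot\alpha\Big\}. \tag{S3}
$$

For every $\xi\in[-1,1]$,

$$
c(\alpha)\Big[J(1-|\xi|)+\frac\gamma2\xi\sin2\alpha\Big]\le\mu+\nu\gamma(1+\xi\cos2\alpha). \tag{S4}
$$

Both sides are affine on $[-1,0]$ and on $[0,1]$, so it suffices to check three points. At $\xi=-1$ the left side is nonpositive and the right side is nonnegative. At $\xi=0$ and $\xi=1$, the inequality follows from the first and second entries of Eq. (S3), respectively.

The right side of Eq. (S4) is the rate at which $\mu t-\nu\ln P$ grows, and this rate is never negative. Consider the first time at which $\alpha=\pi/4$ and the last earlier time at which $\alpha=0$. Integrating between them gives

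$$
\mu T-\nu\ln P\ge\int_0^{\pi/4}c(\alpha)\,d\alpha. \tag{S5}
$$

The second entry of Eq. (S3) decreases strictly from infinity to $2(\mu+\nu\gamma)/\gamma$. For $\gamma>2J$ it crosses the first entry exactly once, at the angle $\theta$ of Eq. (4).

The one-pulse protocol has $\xi=0$ and $\dot\alpha=J$ for $\alpha<\theta$. It has $\xi=1$ and $\dot\alpha=\frac\gamma2\sin2\alpha$ for $\alpha>\theta$. It therefore attains equality in Eq. (S5). The choices $\nu=0$ and $\mu=0$ give the two special angles in Theorem 1, and expanding Eq. (3) gives Eq. (5). ∎

## III. Lower bound on the gate time

### A. Complex coupling

Fix an unrestricted protocol of duration $T$ that implements $G$ with error $\delta\le1/2$. Let $U_z$ be its final propagator when $J$ is replaced by $z\in\mathbb C$ and the drives are left unchanged. This is an entire function of $z$ with $\det U_z=1$. Since $U_J$ is within $1/2$ of a unitary, $\|U_J^{\pm1}\|\le2$.

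In the magic basis, $V=\operatorname{diag}(0,0,1,-1)$ is symmetric, traceless single-qubit operators are antisymmetric, and the pulses are orthogonal. Taking the inverse transpose of Eq. (2) therefore gives $(U_z^T)^{-1}=U_{-z}$. The entire function

$$
R(z)=U_z^{-1}U_J
$$

then satisfies

$$
\det R(z)=1,\qquad R(J)=1,\qquad R(-J)=m(U_J). \tag{S6}
$$

Let $y=\operatorname{Im}z$. The Hermitian part of the generator in Eq. (2) is $\frac\gamma4(Z_1+Z_2)+yV$, with eigenvalues $\pm\gamma/2$ and $\pm y$. The logarithmic growth rate of the norm of any solution lies between the extreme eigenvalues. On the second exterior power, the corresponding eigenvalues are the pairwise sums. Hence, for $|y|\le\gamma/4$,

$$
\|U_z^{\pm1}\|\le e^{\gamma T/2},\qquad\|\wedge^2U_z^{\pm1}\|\le e^{(\gamma/2+|y|)T}. \tag{S7}
$$

For loss rates $0\le\gamma_j(t)\le\gamma$, we again normalize the propagator to unit determinant. The eigenvalues become $\pm(\gamma_1+\gamma_2)/4$ and $\pm\sqrt{(\gamma_1-\gamma_2)^2/16+y^2}$. Equations (S6) and (S7) still hold, and so does the rest of this section.

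### B. Three invariants

For $R\in SL(4,\mathbb C)$, define

$$
\begin{aligned}
f_2(R)&=\operatorname{tr}R+\operatorname{tr}R^{-1}-8,\\
f_3(R)&=\operatorname{tr}R-\operatorname{tr}R^{-1},\\
f_4(R)&=\det(R-1)=2-\operatorname{tr}R-\operatorname{tr}R^{-1}+\operatorname{tr}\wedge^2R.
\end{aligned}
$$

We need two properties of these functions.

(i) *The function $f_k(R(z))$ vanishes to order at least $k$ at $z=J$.* Near $J$, write $R=e^Q$ with $Q=O(z-J)$. Unit determinant and continuity give $\operatorname{tr}Q=0$. Thus $f_2=2\operatorname{tr}(\cosh Q-1)=O(\|Q\|^2)$, $f_3=2\operatorname{tr}\sinh Q=O(\|Q\|^3)$, and $f_4=O(\|Q\|^4)$.

(ii) *If $m\in SU(4)$ and $\operatorname{rank}(m-1)=k\in\{2,3,4\}$, then $f_k(m)\ne0$.* Let $x_i$ be the eigenvalues of $m$. For $k=2$, we have $f_2=\sum_i(2\operatorname{Re}x_i-2)<0$. For $k=3$, take $x_4=1$. Then $x_1x_2x_3=1$ gives $f_3=\prod_{i=1}^3(x_i-1)\ne0$. The case $k=4$ is immediate.

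### C. Application of the Schwarz lemma

Suppose a holomorphic function is bounded by $M$ on $|z-J|\le a$ and vanishes to order $k$ at the center. The Schwarz lemma bounds its modulus in that disk by $M(|z-J|/a)^k$.

On the disk of radius $\gamma/4$, Eq. (S7) gives $|f_2|,|f_3|\le24e^{\gamma T/2}$. For $J\le\gamma/8$, evaluation at $z=-J$ yields

$$
|f_k(m(U_J))|\le24\,(8\epsilon)^k\,e^{\gamma T/2},\qquad k=2,3. \tag{S8}
$$

For $k=4$ we may assume $\gamma T\le8L$, since otherwise every claimed lower bound holds. Use the disk of radius $\gamma/(8L)$. For small $\epsilon$, it contains $-J$ and lies inside the previous disk. On it $|y|T\le1$, so

$$
|f_4|\le2+(16+24e)\,e^{\gamma T/2}\le84\,e^{\gamma T/2}.
$$

Hence

$$
|f_4(m(U_J))|\le84\,(16L\epsilon)^4\,e^{\gamma T/2}. \tag{S9}
$$

Finally, $\|U_J-e^{i\varphi}G\|\le\delta$ and $\det U_J=\det G=1$ imply $e^{4i\varphi}=1+O(\delta)$. Thus $m(U_J)=\pm m(G)+O(\delta)$ for one of the two signs. For that sign, let $k=\operatorname{rank}[\pm m(G)-1]$, so that $k\ge\rho(G)$.

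By (ii) and continuity, there are $\delta_0>0$ and $c_0>0$, depending only on $G$, such that $|f_k(m(U_J))|\ge c_0$ whenever $\delta\le\delta_0$. Equations (S8) and (S9) now give

$$
\gamma T\ge2kL-O(1)\quad(k=2,3),\qquad\gamma T\ge8L-8\ln L-O(1)\quad(k=4).
$$

For large $L$ these bounds increase with $k$. Since $k\ge\rho(G)$, the lower bounds of Theorem 2 follow. ∎

## IV. Gate synthesis

Subsections A–D use only bounded drives. A *fixed protocol* is one that, in units of $\gamma$, does not depend on $J$. Its duration is $O(1/\gamma)$ and its propagator is analytic in $\epsilon$.

### A. Local operations

**Lemma 1.** *Every $K\in SO(4,\mathbb C)$ is implemented with error $O(\epsilon)$ by a fixed protocol.*

*Proof.* We use the standard recurrence argument of geometric control [15]. At $J=0$, the attainable pairs of single-qubit propagators form a semigroup $\mathcal S\subset SL(2,\mathbb C)\times SL(2,\mathbb C)$.

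Choose $\Omega\in(\gamma/4,\kappa\gamma]$. By Eq. (S1), the four flows with $\Delta_j=0$ and $\Omega_j=\pm\Omega$ are periodic. Their full one-parameter groups therefore lie in $\mathcal S$. So does the group they generate, which is the connected subgroup whose real Lie algebra is generated by

$$
\frac\gamma4(Z_1+Z_2)\pm i\Omega X_1\pm i\Omega X_2.
$$

This algebra contains $iX_1$, $iX_2$, and $Z_1+Z_2$. It also contains $[iX_j,[iX_j,Z_1+Z_2]]=-4Z_j$. Thus $e^{iaX_j}$ and $e^{aZ_j}$ belong to $\mathcal S$ for all real $a$.

Evolution with a detuning alone, followed by the inverse of its nonunitary factor, gives $e^{iaZ_j}$ for either sign of $a$. Euler angles and the singular value decomposition then give all of $SL(2,\mathbb C)\times SL(2,\mathbb C)$. Restoring $J$ changes the propagator of a fixed protocol by $O(\epsilon)$. ∎

### B. Shears

A *shear* is a matrix $N(v)=1+vv^T$ with $v\ne0$ and $v^Tv=0$. In terms of computational-basis amplitudes,

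$$
v^Tv=2(v_{ff}v_{ee}-v_{fe}v_{ef}).
$$

The allowed vectors are therefore the nonzero product vectors, which form a single orbit under $SL(2,\mathbb C)\otimes SL(2,\mathbb C)$. Consequently all shears are conjugate under $SO(4,\mathbb C)$. They include $1+b|ff\rangle\langle ee|$ for every $b\ne0$, corresponding to $v=\sqrt b\,|ff\rangle$.

**Lemma 2.** *Every fixed shear can be implemented with error $O(\epsilon^{1/2})$ in time $[2L+O(1)]/\gamma$.*

*Proof.* By Lemma 1, some fixed protocol has propagator

$$
M=[1+\epsilon B+O(\epsilon^2)]\,\Pi.
$$

We first arrange that $b=\langle ff|B|ee\rangle\ne0$. If $b=0$, append one period $t_0=4\pi/\eta$ of the equal resonant drives used in Ref. [2]. Since $g(t_0)=-1$, the propagator of this segment is

$$
1-iJ\int_0^{t_0}U_0^{-1}VU_0\,dt+O(\epsilon^2),\qquad U_0=g\otimes g.
$$

Equation (S1) gives

$$
\langle ff|U_0^{-1}VU_0|ee\rangle=\frac{32\Omega^2}{\eta^2}\sin^2\phi\,\Big(\cos\phi-\frac\gamma\eta\sin\phi\Big)^2.
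$$

The integral of this expression is strictly positive, so the extended protocol has $b\ne0$.

Now place $M$ between two undriven intervals of length $L/\gamma$. With $S(u)=s(u)\oplus1$, each interval has propagator $S(L)e^{-i\epsilon LV}$, and the two factors commute. Using $\Pi S(L)=S(-L)\Pi$, the total propagator is

$$
e^{-i\epsilon LV}\;S(L)\,[1+\epsilon B+O(\epsilon^2)]\,S(-L)\;\Pi\,e^{-i\epsilon LV}.
$$

Conjugation by $S(L)$ multiplies the $(ff,ee)$ entry by $1/\epsilon$. It multiplies every other entry by at most $\epsilon^{-1/2}$. Since $\epsilon L=O(\epsilon^{1/2})$, the total propagator equals

$$
\big(1+b|ff\rangle\langle ee|\big)\,\Pi+O(\epsilon^{1/2}).
$$

Fixed local operations from Lemma 1 remove $\Pi$ and conjugate the result to the desired shear. ∎

### C. Decomposition of a gate into shears

**Lemma 3.** *Let $G\in SU(4)$, and let $x_1,\dots,x_n$ be the eigenvalues of $m(G)$ different from 1, counted with multiplicity. Suppose that*

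$$
x_1\cdots x_k\ne x_{k+1}\qquad(1\le k<n). \tag{S10}
$$

*Then $G=KN(v_n)\cdots N(v_1)$ for some shears $N(v_k)$ and some $K\in SO(4,\mathbb C)$.*

*Proof.* The matrix $m(G)$ is symmetric and unitary, so a real orthogonal change of basis diagonalizes it. Work in that basis, and let $D=\operatorname{diag}(x_1,\dots,x_n)$.

We first construct a complex orthogonal matrix $O$ such that all leading principal minors of $O^TDO$ equal 1. Since $x_1\ne x_2$, there is a complex angle $\beta$ with $x_1\cos^2\beta+x_2\sin^2\beta=1$. Rotation by $\beta$ in the $(1,2)$ plane makes the first diagonal entry equal to 1. The Schur complement of that entry is $\operatorname{diag}(x_1x_2,x_3,\dots,x_n)$.

Rotations on the remaining indices preserve the first entry and conjugate its Schur complement. Condition (S10) therefore lets us repeat the step. The last pivot is $x_1\cdots x_n=1$. All pivots, and hence all leading principal minors, equal 1.

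Let $o_k$ be the columns of $O$. Set $w_k=(D-1)^{1/2}o_k\neq0$, padded with zeros to length four, and define

$$
m_k=1+\sum_{i\le k}w_iw_i^T.
$$

Then $m_0=1$ and $m_n=m(G)$. Sylvester's determinant identity gives

$$
\det m_k=\det(\delta_{ij}+w_i^Tw_j)_{i,j\le k}=\det(o_i^TDo_j)_{i,j\le k}=1.
$$

We also have $\det m_k=(1+w_k^Tm_{k-1}^{-1}w_k)\det m_{k-1}$. It follows that $w_k^Tm_{k-1}^{-1}w_k=0$.

Starting from $W_0=1$, define

$$
v_k=\frac{1}{\sqrt2}(W_{k-1}^T)^{-1}w_k,\qquad W_k=N(v_k)W_{k-1}.
$$

If $W_{k-1}^TW_{k-1}=m_{k-1}$, then $v_k^Tv_k=\frac12w_k^Tm_{k-1}^{-1}w_k=0$. Thus $N(v_k)$ is a shear, and

$$
W_k^TW_k=W_{k-1}^T(1+2v_kv_k^T)W_{k-1}=m_k.
$$

By induction, $W_n^TW_n=G^TG$. Hence $K=GW_n^{-1}$ satisfies $K^TK=1$ and $\det K=1$. ∎

### D. Upper bound in Theorem 2

Multiplying $G$ by $i$ if necessary, assume that $\operatorname{rank}[m(G)-1]=\rho$. On the torus $x_1\cdots x_\rho=1$, each equality excluded by Eq. (S10) defines the kernel of a nontrivial character, which is nowhere dense.

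Multiplying $G$ on the right by a unitary diagonal in the real eigenbasis of $m(G)$ varies the $x_k$ freely on this torus. We can therefore choose a fixed $G'\in SU(4)$, within $\delta/2$ of $G$, that satisfies Lemma 3 with $n=\rho$.

Implement its factors using Lemmas 1 and 2. The factors do not depend on $J$, so the total error relative to $G'$ is $O(\epsilon^{1/2})$. This is below $\delta/2$ for small $\epsilon$. The total duration is $[2\rho L+O(1)]/\gamma$, which proves the upper bounds in Eqs. (10) and (11). ∎

### E. The CNOT gate

With unrestricted drives, one block can be filtered while the coupling rotates the other. Choose $u>0$ with $\epsilon ue^u=1$, so that $u=L-\ln L+o(1)$. Put $r=r(\epsilon u)$ and $F=s(u)\oplus r$, the undriven propagator for time $u/\gamma$. Four such intervals, separated by $\pi$ pulses, give

$$
F\,(X_2FX_2)\,(\Pi F\Pi)\,(X_1FX_1)=[s(u)\,r\,s(-u)\,r]\oplus[r\,s(u)\,r\,s(-u)].
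$$

As $\epsilon\to0$, we have $r\to1$ and $e^u\sin(\epsilon u)\to1$. Both blocks therefore converge to

$$
\begin{pmatrix}1&-i\\0&1\end{pmatrix}.
$$

Conjugation by $\Pi$ gives the lower triangular version. A diagonal element of $SL(2,\mathbb C)$ on qubit 1 acts identically on the two blocks. Conjugation by such an element rescales the off-diagonal entry to any nonzero value, at a time cost of $O(1/\gamma)$ by Lemma 1.

The factorization

$$
r(\pi/4)=\begin{pmatrix}1&0\\-i&1\end{pmatrix}\begin{pmatrix}1/\sqrt2&0\\0&\sqrt2\end{pmatrix}\begin{pmatrix}1&-i\\0&1\end{pmatrix}
$$

now shows that $r(\pi/4)\oplus r(\pi/4)=e^{-i\pi X_1X_2/4}$ can be implemented with error $o(1)$ in time $[8u+O(1)]/\gamma$. This gate equals CNOT up to local unitaries and a global phase. Hence $\gamma T_\delta(\mathrm{CNOT})\le8L-8\ln L+O(1)$, which matches Sec. III and completes the proof of Theorem 2. ∎
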